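\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{The optimal $L^p$-improving exponents of Cantor measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Oberlin's problem of finding the exponents for which convolution with a Cantor--Lebesgue measure maps $L^p$ into $L^q$. If the ratio of dissection is $1/b$ for an integer $b\ge1000$, and $1<p\le 2\le q<\infty$, we prove that this happens if and only if
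\[
\frac{p-1}{q-1}\ \ge\ \prod_{j=1}^\infty\cos^2\frac{\pi}{b^j}.
\]
To our knowledge, these are the first Cantor--Lebesgue measures whose optimal $L^p\to L^2$ exponent is known. The proof rests on a hypercontractive inequality for the base-$b$ digits of the frequencies, with a gain whenever two nonzero digits are close together.

The formula is false for the middle-thirds measure, and we obtain no closed form there. However, for every integer $b\ge3$ we locate the whole set of admissible exponents, up to an error $O(N^{-1/2})$, by means of one explicit circulant matrix of order $b^N$. In particular, this set is computable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $\T=\mathbb R/\Z$ carry Lebesgue measure, and write $e(x)=e^{2\pi i x}$. Given an integer $b\ge3$, let $\mu=\mu_b$ be the law of
\[
C=\sum_{j\ge1}\varepsilon_jb^{-j},
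\]
where the $\varepsilon_j$ are independent and uniform on $\{0,1\}$. Let $Tf=\mu*f$. The multiplier of $T$ is
\begin{equation}\label{eq:mult}
\widehat\mu(k)=\prod_{j\ge1}\frac{1+e(-k/b^j)}2,\qquad
|\widehat\mu(k)|^2=\prod_{j\ge1}\cos^2\frac{\pi k}{b^j}.
\end{equation}
The \emph{type set} of $\mu_b$ is
\[
\cT_b=\big\{(1/p,1/q):\ 1\le p\le q\le\infty,\ \ T:L^p(\T)\to L^q(\T)\text{ is bounded}\big\}.
\]
The usual Cantor--Lebesgue measure of ratio $1/b$ is the law of $(b-1)C$, and it has the same type set. Indeed, for a compactly supported positive measure and $p\le q$, boundedness on $\T$ is equivalent to boundedness on $\mathbb R$, and the latter is invariant under dilations.

Although $\mu$ is singular and $\widehat\mu$ does not vanish at infinity, $\cT_b$ contains points with $p<q$. The main known results are as follows.
\begin{itemize}
\item Oberlin \cite{Obe82} discovered this phenomenon for $b=3$ in 1982.
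\item Beckner, Janson and Jerison \cite{BJJ83} and Ritter \cite{Rit87} treated further Cantor measures. These papers, like Oberlin's, reduce the question to inequalities on finite cyclic groups.
\item Christ \cite{Chr85} proved the improving property for every ratio of dissection.
\item Oberlin \cite{Obe03} showed for $b=3$ that the operator is a contraction whenever it is bounded, and gave a necessary condition for $q=2$.
\end{itemize}
Broader criteria and related results can be found in \cite{DHR16,RS20}. The problem left open is to find $\cT_b$, and first of all the critical exponent
\[
p_b=\inf\{p:\ \mu_b*L^p\subset L^2\}.
\]

The classical reduction requires convolution by $(\delta_0+\delta_1)/2$ to be a contraction from $L^p(\Z/b\Z)$ to $L^q(\Z/b\Z)$. Sharp hypercontractive inequalities on all cyclic groups of order at least four have recently been obtained \cite{FI26,Yao26}. Even with optimal input, however, that reduction cannot go below $p=1+\cos^2(\pi/b)$ when $q=2$, since it ignores the smoothing caused by carries. Our first result accounts for this smoothing exactly. Put
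\[
s_b=|\widehat\mu(1)|^2=\prod_{j\ge1}\cos^2\frac\pi{b^j}.
\]

\begin{theorem}\label{thm:main}
Let $b\ge1000$ be an integer and let $1<p\le2\le q<\infty$. The following are equivalent:
\begin{enumerate}
\item $\mu_b*L^p\subset L^q$;
\item $\|\mu_b*f\|_q\le\|f\|_p$ for all $f\in L^p(\T)$;
\item $p-1\ge s_b\,(q-1)$.
\end{enumerate}
In particular $p_b=1+s_b$, and the infimum is attained.
\end{theorem}

Condition (3) is Nelson's condition \cite{Nel73} for the Gaussian noise operator with correlation $|\widehat\mu(1)|$.

\begin{remark*}
We have not optimized the number $1000$, but some restriction on $b$ is necessary. For $b=3$, testing on intervals of length $3^{-n}$ gives $p_3\ge 2\log3/\log6>1.226$. On the other hand, $1+s_3<1+\frac14\cos^2\frac\pi9<1.221$.
\end{remark*}

Our proof uses $p\le2\le q$ to factor $T$ through $L^2$. We expect that this hypothesis can be removed.

\begin{conjecture*}
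For all large $b$, the equivalence in Theorem~\ref{thm:main} holds for all $1<p<q<\infty$.
\end{conjecture*}

\subsection{Arbitrary bases and exponents}
Outside the range of Theorem~\ref{thm:main} we have no closed formula. We can nevertheless determine the type set to any prescribed accuracy. Let $\xi$ be a $\{0,1\}$-valued random variable, independent of the $\varepsilon_j$, with
\[
\mathbb P(\xi=1)=\theta:=\frac1{2(b-1)}.
\]
On $\Z/b^N\Z$ with its uniform probability measure, define
\[
A_Nf(x)=\E f\Big(x-\xi-\sum_{j=1}^{N}\varepsilon_jb^{N-j}\Big).
\]
Let $\cT_{b,N}$ be the set of $(1/p,1/q)$ with $1\le p\le q\le\infty$ and $\|A_N\|_{p\to q}\le1$.

\begin{theorem}\label{thm:finite}
Let $b\ge3$, $N\ge1$ and $\delta_N=\min\{1,\,2/\sqrt{(b-2)N}\}$. Then
\[
(1-\delta_N)\,\cT_{b,N}+\delta_N\big(\tfrac12,\tfrac12\big)\ \subset\ \cT_b\ \subset\ \cT_{b,N}.
\]
In particular $\cT_b=\bigcap_N\cT_{b,N}$.
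\end{theorem}

The right inclusion is a direct consequence of Oberlin's contraction theorem. The left inclusion is the new part: it shows that these finite tests are also sufficient, up to an explicit error.

For rational $p,q$, the statement $\|A_N\|_{p\to q}\le1$ is a first-order sentence over the real field, so it is decidable by Tarski's theorem. This gives the following consequence.

\begin{corollary}
For every integer $b\ge3$, the set $\cT_b$ can be computed to any accuracy in the Hausdorff distance, and $p_b$ is a computable number.
\end{corollary}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
Necessity of (3) follows by perturbing a constant function. Sufficiency has three steps.

\textbf{Digits.} Expand the frequency $k$ in base $b$ with balanced digits. Then $-\log|\widehat\mu(k)|^2$ is bounded below by a sum of one-digit terms, apart from an attraction of order $b^{-m}$ between nonzero digits at distance $m$. This attraction is real: one has $|\widehat\mu(b-1)|>|\widehat\mu(1)|^2$. Hence tensorizing a one-digit inequality is not enough.

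\textbf{A remainder term.} We prove a sharp one-digit inequality with a remainder of fourth order.

\textbf{From the remainder to pairs of digits.} We rotate the vector of Fourier components before tensorizing. This turns the remainder into a gain on pairs of nonzero digits. After averaging over all ways of cutting the digits into blocks, the gain exceeds the attraction.

{\flushleft\bf Organization of the paper.}
Section~\ref{S:pre} collects the contraction and lifting lemmas. Section~\ref{S:digits} bounds the multiplier in terms of digits. Theorem~\ref{thm:main} is deduced in Section~\ref{S:proof} from an inequality that is established in Section~\ref{S:key}. Section~\ref{S:finite} proves Theorem~\ref{thm:finite} and depends only on Section~\ref{S:pre}. A cubic moment estimate is left to the appendix.

\section{Preliminaries}\label{S:pre}

We write $G_n=b^{-n}\Z/\Z\subset\T$. All finite groups and their cosets carry uniform probability measures.

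\subsection{The contraction principle}
For $b=3$ the next lemma is due to Oberlin \cite{Obe03}.

\begin{lemma}\label{lem:contr}
If $(1/p,1/q)\in\cT_b$, then $\|T\|_{p\to q}=1$. Consequently, $\cT_b$ is closed.
\end{lemma}

\begin{proof}
We may assume $p<q$. Let $f$ be a trigonometric polynomial and put $f_n(x)=f(x)f(b^nx)$. By \eqref{eq:mult}, $\widehat\mu(k+b^nl)\to\widehat\mu(k)\widehat\mu(l)$ as $n\to\infty$. Hence $Tf_n(x)-Tf(x)\,Tf(b^nx)\to0$ uniformly.

For continuous $F$ and $1\le r\le\infty$, one has $\|F(x)F(b^nx)\|_r\to\|F\|_r^2$. Therefore
\[
\|Tf\|_q^2\le\|T\|_{p\to q}\|f\|_p^2 .
\]
This gives $\|T\|_{p\to q}^2\le\|T\|_{p\to q}$, and constants show that the norm is $1$. Finally, for each trigonometric polynomial the condition $\|Tf\|_q\le\|f\|_p$ is closed in $(1/p,1/q)$.
\end{proof}

\subsection{Lifting along subgroups}
The first lifting lemma is the classical one \cite{Obe82,BJJ83}.

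\begin{lemma}\label{lem:tower}
Let $p\le q$, let $0=n_0<n_1<\dots<n_L$, and put $d_l=n_l-n_{l-1}$. Let $B_1,\dots,B_L$ be independent integer-valued random variables. Suppose that, for each $l$, convolution by the law of $B_lb^{-d_l}$ is a contraction from $L^p(G_{d_l})$ to $L^q(G_{d_l})$. Then convolution by the law of $\sum_lB_lb^{-n_l}$ is a contraction from $L^p(G_{n_L})$ to $L^q(G_{n_L})$.
\end{lemma}

\begin{proof}
Let $U$ be convolution by the law of the first summand, and let $W$ be convolution by the law of the rest of the sum. Put $F(x)=\|f\|_{L^p(x+G_{n_1})}$. By the hypothesis and Minkowski's inequality,
\[
\|UWf\|_{L^q(x+G_{n_1})}\le\|Wf\|_{L^p(x+G_{n_1})}\le WF(x).
\]
The function $F$ lives on $G_{n_L}/G_{n_1}\cong G_{n_L-n_1}$. Induction on $L$ gives $\|WF\|_q\le\|F\|_p=\|f\|_p$.
\end{proof}

The second lemma concerns multipliers, and it is a version of Bonami's tensorization argument \cite{Bon70}. Let
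\[
D=\{i\in\Z:\ -b/2<i\le b/2\}.
\]
Every integer has a unique finite expansion $k=\sum_{j\ge0}k_jb^j$ with all $k_j\in D$. Let $D_n$ be the set of $k$ with $k_j=0$ for $j\ge n$. It is a complete residue system modulo $b^n$, so every function on $G_n$ can be written uniquely as $f(x)=\sum_{k\in D_n}c_ke(kx)$.

\begin{definition*}
Fix $1<p\le2$. A weight $w:D_n\to[0,\infty)$ is \emph{admissible} if $\sum_kw(k)|c_k|^2\le\|f\|_p^2$ for all complex-valued $f$ on $G_n$.
\end{definition*}

Since $p\le2$, the reverse Minkowski inequality gives
\begin{equation}\label{eq:mink}
\Big\|\Big(\sum_r|H_r|^2\Big)^{1/2}\Big\|_p^2\ge\sum_r\|H_r\|_p^2 .
\end{equation}

\begin{lemma}\label{lem:tensor}
Let $w$ be admissible on $D_n$. For $f$ on $G_{n+m}$ and $k\in D_n$, define $F_k(y)=\sum_{l\in D_m}c_{k+b^nl}\,e(ly)$ on $G_m$. Then
\begin{equation}\label{eq:coset}
\|f\|_p\ge\Big\|\Big(\sum_{k\in D_n}w(k)|F_k|^2\Big)^{1/2}\Big\|_p .
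\end{equation}
If moreover $w'$ is admissible on $D_m$, then $k+b^nl\mapsto w(k)w'(l)$ is admissible on $D_{n+m}$.
\end{lemma}

\begin{proof}
For fixed $x$, the function $t\mapsto f(x+t)$ on $G_n$ has Fourier coefficients $e(kx)F_k(b^nx)$. Apply the admissibility of $w$ on each coset to obtain \eqref{eq:coset}. The last assertion follows from \eqref{eq:coset} and \eqref{eq:mink}.
\end{proof}

\section{Frequency reduction: from the multiplier to the digits}\label{S:digits}

In Sections~\ref{S:digits}--\ref{S:key} and in the appendix, we assume $b\ge1000$ and write $s=s_b$. For $i\in D$, put
\[
\ell(i)=\frac{\sin^2(\pi i/b)}{\sin^2(\pi/b)},\qquad
\psi(i)=\begin{cases}0,&i=0,\\ 0.1+0.9\,\ell(i),&i\ne0.\end{cases}
\]
Thus $\psi(\pm1)=1$, and $\psi(i)\le0.1+0.9\,i^2$ for all $i$. For $k\in\Z$ and $m\ge1$, let $N_m(k)$ be the number of $j\ge0$ such that
\begin{equation}\label{eq:pair}
k_j\ne0\quad\text{and}\quad(k_{j+1},\dots,k_{j+m})\ne(0,\dots,0).
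\end{equation}
Define
\[
\Psi(k)=\sum_{j\ge0}\psi(k_j)-4\sum_{m\ge1}10^{-3m}N_m(k).
\]

\begin{proposition}\label{prop:mult}
For every $k\in\Z$, one has $|\widehat\mu(k)|^2\le s^{\Psi(k)}$.
\end{proposition}

\begin{proof}
Let $g(y)=-\log\cos^2(\pi y)\in[0,\infty]$ and $\gamma=-\log s=\sum_{l\ge1}g(b^{-l})$. On $(0,1/2)$ the function $g$ is a power series in $y^2$ with positive coefficients and first term $\pi^2y^2$. Hence $g$ is increasing and convex there, and $g(y)/y^2$ is increasing. In particular,
\begin{equation}\label{eq:tail}
(1-b^{-2n})\gamma\le\sum_{l=1}^ng(b^{-l})\le\gamma .
\end{equation}

Put $x_j=\sum_{i\le j}k_ib^{i-j}$ and $y_j=x_j-k_j$. Then $|y_j|\le b/(2b-2)\le0.51$ and $k/b^{j+1}\equiv x_j/b\pmod 1$. Suppose that $k_j\ne0$ and that the next nonzero digit is $k_{j+n}$, with $n=\infty$ if there is none. The positions $j,\dots,j+n-1$ then contribute
\[
\sum_{l=1}^ng(x_j/b^l)
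\]
to $-\log|\widehat\mu(k)|^2$.

Let $\rho=|k_j|-|y_j|>0$. Since $|k_j|\le b/2$, the distance from $x_j/b^l$ to $\Z$ is at least $\rho/b^l$. If $\rho\ge1$, then $g(\rho b^{-l})\ge\rho^2g(b^{-l})$. If $\rho<1$, then $|k_j|=1$ and $\rho=1-|y_j|$. In this case we use convexity together with
\[
yg'(y)=2\pi y\tan(\pi y)\le2.01\,g(y)\qquad(0<y\le10^{-3}).
\]
In both cases,
\[
g(x_j/b^l)\ge\big(k_j^2-2.01\,|k_j||y_j|\big)\,g(b^{-l}).
\]
By \eqref{eq:tail}, the contribution above is at least $\gamma\big(k_j^2-k_j^2b^{-2n}-2.01|k_j||y_j|\big)$.

For the first nonzero digit, $y_j=0$. If $k_i$ and $k_j$ are consecutive nonzero digits with $i<j$, then $|y_j|=|x_i|b^{i-j}\le1.51|k_i|b^{i-j}$. Summing over the nonzero digits, we obtain
\[
-\frac1\gamma\log|\widehat\mu(k)|^2\ge\sum_jk_j^2-4\sum_{(i,j)}\max(k_i^2,k_j^2)\,b^{i-j},
\]
where the last sum runs over the pairs of consecutive nonzero digits.

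The pairs with $|k_i|=|k_j|=1$ cost at most $4\sum_m10^{-3m}N_m(k)$. Each digit belongs to at most two pairs, so the other pairs cost at most $0.008\sum_{|k_j|\ge2}k_j^2$. This last cost is absorbed, because $i^2-\psi(i)\ge0.075\,i^2$ for $|i|\ge2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{S:proof}

The following inequality is proved in Section~\ref{S:key}.

\begin{proposition}\label{prop:key}
Let $s\le\sigma<1$. For every trigonometric polynomial $f$,
\[
\sum_{k\in\Z}\sigma^{\Psi(k)}|\widehat f(k)|^2\le\|f\|_{1+\sigma}^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the closed graph theorem and Lemma~\ref{lem:contr}, (1) and (2) are equivalent.

Assume (2) and take $f(x)=1+a\cos(2\pi x)$. As $a\to0$,
\[
\|f\|_p=1+\tfrac14(p-1)a^2+o(a^2),\qquad
\|Tf\|_q=1+\tfrac14(q-1)s\,a^2+o(a^2).
\]
This proves (3).

Assume (3), and let $q'=q/(q-1)$. Since $q'-1=1/(q-1)$, we can write $p-1=s^{t_1}$ and $q'-1=s^{t_2}$ with $t_1,t_2\ge0$ and $t_1+t_2\le1$. Propositions~\ref{prop:mult} and~\ref{prop:key}, with $\sigma=s^t$, give
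\[
\sum_k|\widehat\mu(k)|^{2t}|\widehat f(k)|^2\le\|f\|_{1+s^t}^2\qquad(0<t\le1).
\]
For $t=0$ this is Parseval's identity, with the convention $0^0=1$. Since $|\widehat\mu|\le1$, the Cauchy--Schwarz inequality yields
\[
|\langle Tf,h\rangle|\le\sum_k|\widehat\mu(k)|^{t_1}|\widehat f(k)|\cdot|\widehat\mu(k)|^{t_2}|\widehat h(k)|\le\|f\|_p\|h\|_{q'}
\]
for all trigonometric polynomials $f$ and $h$. This proves (2).
\end{proof}

\section{The digit inequality}\label{S:key}

Fix $\sigma\in[s,1)$ and put
\[
p=1+\sigma,\qquad\kappa=1-\sigma,\qquad\eta=\kappa/20 .
\]
Note that
\begin{equation}\label{eq:kappa}
\kappa\le1-s\le\sum_{j\ge1}\sin^2(\pi/b^j)\le10/b^2\le10^{-5}.
\end{equation}
Let $v(k)=\sigma^{\sum_j\psi(k_j)}$. For $f=\sum_{k\in D_n}c_ke(k\,\cdot)$ on $G_n$, write
\[
Q(f)=\sum_kv(k)|c_k|^2,\qquad Q'(f)=Q(f)-|c_0|^2,\qquad Q_j(f)=\sum_{k:\,k_j\ne0}v(k)|c_k|^2 .
\]
Quotients $0/0$ are read as $0$.

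\subsection{One digit}
The proof of the next lemma is modelled on Frank and Ivanisvili's proof of the sharp logarithmic Sobolev inequality on cycles \cite{FI26}. One replaces the nonlinearity by a cubic polynomial and treats the first harmonics separately. Here we need a remainder term and complex-valued functions.

\begin{lemma}\label{lem:one}
Every complex-valued $f$ on $G_1$ satisfies
\[
\|f\|_p^2\ge Q(f)+\eta\,\frac{Q'(f)^2}{Q(f)} .
\]
\end{lemma}

\begin{proof}
Normalize $\|f\|_2=1$, and let $V=V(f)=1-|c_0|^2$.

\emph{Nonnegative functions.} Suppose first that $f\ge0$. Put $\delta=1-c_0\in[0,1]$ and $h=f-c_0$, so that $V=\delta(2-\delta)\ge\delta$. Define
\begin{equation}\label{eq:Z}
\lambda_i=\frac{\sigma-v(i)}\kappa,\qquad Z=\sum_{i\in D,\ |i|\ge2}\lambda_i|c_i|^2 .
\end{equation}
Then $Q(f)=1-\kappa V-\kappa Z$.

The fourth derivative of $t^p$ is positive on $(0,\infty)$. Hence $t^p$ dominates its cubic Taylor polynomial at $1$ for all $t\ge0$. Moreover $\E(f-1)=-\delta$ and $\E(f-1)^2=2\delta$. By Bernoulli's inequality,
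\[
\|f\|_p^2\ge1+\frac2p(\E f^p-1)\ge1-2\kappa\delta-\frac{\kappa\sigma}3\,\E(f-1)^3 .
\]
Substituting $2\delta=V+\delta^2$ and $\E(f-1)^3=\E h^3-3\delta V-\delta^3$, we get
\[
\|f\|_p^2\ge1-\kappa V+\kappa\delta^2\Big(2\sigma-1-\frac{2\sigma\delta}3\Big)-\frac{\kappa\sigma}3\,\E h^3 .
\]
Since $1-2\delta/3\ge(2-\delta)^2/4$, the third term is at least $\kappa(\frac14-2\kappa)V^2$. Lemma~\ref{lem:cubic} in the appendix gives $\frac13\E h^3\le Z+0.13\,V^2$. Therefore
\begin{equation}\label{eq:pos}
\|f\|_p^2\ge Q(f)+0.1\,\kappa V^2 .
\end{equation}

\emph{Complex functions.} The multiplier $\sigma^{0.9\ell(i)}$ defines a Markov operator $P$, namely the continuous-time simple random walk at a suitable time. We have
\[
Q(f)=\sigma^{0.1}\langle Pf,f\rangle+(1-\sigma^{0.1})|\E f|^2,\qquad1-\sigma^{0.1}\ge0.1\,\kappa .
\]
Hence $Q(|f|)-Q(f)\ge0.1\,\kappa\,(V(f)-V(|f|))$. Also, $0\le V(|f|)\le V(f)\le1$ implies
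\[
V(f)^2\le V(|f|)^2+2\big(V(f)-V(|f|)\big).
\]
Applying \eqref{eq:pos} to $|f|$, we conclude that $\|f\|_p^2\ge Q(f)+\eta V(f)^2$.

Finally, $Q'(f)\le V(f)$, and $y\mapsto y^2/(|c_0|^2+y)$ is increasing. Thus $V(f)^2\ge Q'(f)^2/Q(f)$.
\end{proof}

\subsection{Blocks of digits}

\begin{lemma}\label{lem:many}
For $f$ on $G_m$ and $0\le j<m$,
\[
\|f\|_p^2\ge Q(f)+\eta\,\frac{Q_j(f)^2}{Q(f)}
\qquad\text{and}\qquad
\|f\|_p^2\ge Q(f)+\frac\eta{m^2}\,\frac{Q'(f)^2}{Q(f)} .
\]
\end{lemma}

\begin{proof}
For $\tau\in[0,1]$ we have $Q'^2/Q\ge2\tau Q'-\tau^2Q$. By Lemma~\ref{lem:one}, the weight
\[
v(i)\big(1-\eta\tau^2+2\eta\tau\mathbf 1_{i\ne0}\big)
\]
is therefore admissible on $D$. Use this weight at position $j$ and the weight $v$ at all other positions. Lemma~\ref{lem:tensor} gives
\[
\|f\|_p^2\ge Q+\eta(2\tau Q_j-\tau^2Q).
\]
The choice $\tau=Q_j/Q$ proves the first inequality. The second follows because $\max_jQ_j\ge Q'/m$.
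\end{proof}

The next lemma converts these nonlinear remainders into a gain that is diagonal in the Fourier basis. In this form it can be tensorized again.

\begin{lemma}\label{lem:pair}
For $k\in D_{m+1}$, let $\chi(k)=1$ if $k_0\ne0$ and $(k_1,\dots,k_m)\ne0$, and let $\chi(k)=0$ otherwise. Then the weight
\[
v(k)\Big(1+\frac{\kappa}{100m^2}\,\chi(k)\Big)
\]
is admissible on $D_{m+1}$.
\end{lemma}

\begin{proof}
Normalize $Q(f)=1$, and put
\[
\eta'=\frac{\eta}{m^2},\qquad\Delta=\frac{\|f\|_p^2-1}{\eta'},\qquad R=\sum_k\chi(k)v(k)|c_k|^2 .
\]
We must show that $R\le5\Delta$. By Lemma~\ref{lem:many},
\begin{equation}\label{eq:Q0}
Q_0(f)\le\sqrt\Delta .
\end{equation}

For $l\in D_m$, consider the vector
\[
\mathbf a_l=\big(\sqrt{v(i)}\,c_{i+bl}\big)_{i\in D}\in\mathbb C^D .
\]
Let $\Pi$ be the projection onto the coordinates $i\ne0$. Then
\[
\sum_lv(l)|\mathbf a_l|^2=1,\qquad R=\sum_{l\ne0}v(l)|\Pi\mathbf a_l|^2 .
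\]
Choose an orthonormal basis $\mathbf u_1,\dots,\mathbf u_b$ of $\mathbb C^D$ with $\mathbf a_0\in\mathbb C\mathbf u_1$, and define functions on $G_m$ by
\[
H_r=\sum_{l\in D_m}\langle\mathbf a_l,\mathbf u_r\rangle\,e(l\,\cdot).
\]
In the notation of Lemma~\ref{lem:tensor} with $n=1$, we have $\sum_iv(i)|F_i|^2=\sum_r|H_r|^2$ pointwise. By \eqref{eq:coset} and \eqref{eq:mink},
\[
\|f\|_p^2\ge\sum_r\|H_r\|_p^2 .
\]

Put $x=Q'(H_1)$ and $y=\sum_{r\ge2}Q(H_r)$. Then $Q(H_1)=1-y$ and $x+y=1-|\mathbf a_0|^2$. For $r\ge2$ the function $H_r$ has mean zero, so $Q'(H_r)=Q(H_r)$. Apply the second inequality of Lemma~\ref{lem:many} to every $H_r$. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:xy}
\Delta\ge\frac{x^2}{1-y}+y\ge(x+y)^2 .
\end{equation}

Case 1: $x+y\ge1/5$. Then $R\le x+y\le5(x+y)^2\le5\Delta$.

Case 2: $x+y<1/5$. Then $|\mathbf a_0|^2>4/5$, and \eqref{eq:Q0} gives
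\[
|\Pi\mathbf u_1|^2=\frac{|\Pi\mathbf a_0|^2}{|\mathbf a_0|^2}\le\frac54Q_0(f)\le\frac54\sqrt\Delta .
\]
By \eqref{eq:xy}, $x\le\sqrt\Delta$ and $y\le\Delta$. Split each $\mathbf a_l$ into its components along $\mathbf u_1$ and orthogonal to $\mathbf u_1$. The triangle inequality yields
\[
\sqrt R\le|\Pi\mathbf u_1|\sqrt x+\sqrt y\le\big(1+\sqrt{5/4}\big)\sqrt\Delta\le\sqrt{5\Delta}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
For $m\ge1$ and $0\le a\le m$, let $N_{m,a}(k)$ be the number of $j\equiv a\pmod{m+1}$ that satisfy \eqref{eq:pair}. Thus $\sum_aN_{m,a}=N_m$.

Use the weight $v$ on the first $a$ digits, and the weight of Lemma~\ref{lem:pair} on the successive blocks of $m+1$ digits. By Lemma~\ref{lem:tensor}, the weight
\[
w_{m,a}(k)=v(k)\Big(1+\frac\kappa{100m^2}\Big)^{N_{m,a}(k)}
\]
is admissible on $D_n$ for all positive $n\equiv a\pmod{m+1}$. A trigonometric polynomial $f$ has its spectrum in $D_n$ for large $n$, and its $L^p(G_n)$ norm tends to its $L^p(\T)$ norm. Hence
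\[
\sum_kw_{m,a}(k)|\widehat f(k)|^2\le\|f\|_p^2 .
\]

Average this inequality over $(m,a)$ with the probabilities $9\cdot10^{-m}/(m+1)$. By Jensen's inequality, the averaged weight is at least
\[
v(k)\exp\bigg(\sum_{m\ge1}\frac{9\cdot10^{-m}}{m+1}\,N_m(k)\log\Big(1+\frac\kappa{100m^2}\Big)\bigg).
\]
From \eqref{eq:kappa} and $\kappa\ge\sigma\log(1/\sigma)$ we obtain
\[
\log\Big(1+\frac\kappa{100m^2}\Big)\ge\frac{\kappa}{100m^2(1+\kappa)}\ge\frac{0.0099}{m^2}\log\frac1\sigma .
\]
Since $100^m\ge45m^2(m+1)$ for all $m\ge1$, we also have
\[
\frac{0.0891\cdot10^{-m}}{m^2(m+1)}\ge4\cdot10^{-3m}.
\]
So the averaged weight is at least $\sigma^{\Psi(k)}$. This completes the proof of Proposition~\ref{prop:key}, and hence of Theorem~\ref{thm:main}.\qed

\section{Arbitrary bases: proof of Theorem~\ref{thm:finite}}\label{S:finite}

In this section $b\ge3$ is arbitrary. We first show that the finite inequality implies the one on $\T$ with some additional noise. We then remove that noise by interpolation.

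\subsection{Compression to step functions}
Let $E_N$ be the conditional expectation onto functions that are constant on the intervals $[nb^{-N},(n+1)b^{-N})$. We identify these functions with functions on $\Z/b^N\Z$. Write
\[
b^NC=\sum_{j=1}^N\varepsilon_jb^{N-j}+C',
\]
where $C'\in[0,\frac12]$ has the law of $C$ and is independent of $\varepsilon_1,\dots,\varepsilon_N$. If $U$ is an independent uniform variable on $[0,1)$, then $\mathbb P(U<C')=\E C'=\theta$. It follows that
\[
A_N=E_NTE_N .
\]
By Lemma~\ref{lem:contr}, $\cT_b\subset\cT_{b,N}$. Moreover $A_n=E_nA_NE_n$ for $n\le N$, so $\cT_{b,N}\subset\cT_{b,n}$.

\subsection{Random cuts}
Fix $(1/p,1/q)\in\cT_{b,N}$. Call a multiplier on $\Z$ \emph{contractive} if the corresponding operator has $L^p\to L^q$ norm at most $1$ on trigonometric polynomials. This property is preserved by pointwise limits, by averages, and by multiplication by the Fourier transform of a probability measure.

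Let $K=\lceil N/2\rceil$ and $I_l=\{(l-1)K+1,\dots,lK\}$ for $l\ge1$. Choose $n_l\in I_l$ and signs $\omega_l=\pm1$, and put $n_0=0$. Then $d_l=n_l-n_{l-1}\le2K-1\le N$. Let
\[
B_l=\omega_l\xi_l+\sum_{n_{l-1}<j\le n_l}\varepsilon_jb^{n_l-j},
\]
where the $\xi_l$ are independent copies of $\xi$.

For $\omega_l=1$, convolution by the law of $B_l$ modulo $b^{d_l}$ is $A_{d_l}$. For $\omega_l=-1$, the kernel differs from that of $A_{d_l}$ by a reflection and a translation, so the norm is the same. Apply Lemma~\ref{lem:tower} and let $L\to\infty$. We find that
\[
\widehat\mu(k)\prod_{l\ge1}\big(1-\theta+\theta\,e(-\omega_lk/b^{n_l})\big)
\]
is contractive. Now average over independent uniform choices of the $n_l$ and $\omega_l$. This shows that
\begin{equation}\label{eq:avg}
\widehat\mu(k)\prod_{l\ge1}\big(1-\theta+\theta y_l(k)\big),
\qquad\text{where }\ y_l(k)=\frac1K\sum_{j\in I_l}\cos\frac{2\pi k}{b^j},
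\end{equation}
is contractive.

Let $r=\theta/(1-\theta)=1/(2b-3)$. For $t\ge1$ we have the factorization
\[
\Big(\frac{1-r}{1-ry}\Big)^t=(1-\theta+\theta y)\cdot\frac{1-r^2}{1-r^2y^2}\cdot\Big(\frac{1-r}{1-ry}\Big)^{t-1}.
\]
The last two factors are power series in $y$ with nonnegative coefficients that sum to $1$. Each $y_l$ is the Fourier transform of a probability measure, so the same is true of these factors at $y=y_l$. Put
\[
H(k)=\sum_{l\ge1}\log\frac{1-ry_l(k)}{1-r}\ \ge0 .
\]
It follows from \eqref{eq:avg} that
\begin{equation}\label{eq:ray}
\widehat\mu\,e^{-tH}\ \text{ is contractive for every }t\ge1 .
\end{equation}

\subsection{Removing the noise}
The noise is small compared with the decay of $\widehat\mu$. Indeed,
\[
H(k)\le\frac r{1-r}\sum_l\big(1-y_l(k)\big)=\frac1{(b-2)K}\sum_{j\ge1}\sin^2\frac{\pi k}{b^j}.
\]
Since $|\cos x|\le e^{-\frac12\sin^2x}$, we get
\begin{equation}\label{eq:L2}
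|\widehat\mu|\le e^{-\lambda H},\qquad\lambda=\tfrac12(b-2)K .
\end{equation}

For $0\le\operatorname{Re}\zeta\le1$, let $T_\zeta$ be the operator with multiplier $\widehat\mu\,e^{-z(\zeta)H}$, where
\[
z(\zeta)=(\lambda+1)\sin\frac{\pi\zeta}2-\lambda .
\]
On the whole strip $\operatorname{Re}z\ge-\lambda$, so \eqref{eq:L2} gives $\|T_\zeta\|_{2\to2}\le1$. For $f,h\in L^2$, the function $\langle T_\zeta f,h\rangle$ is therefore bounded and continuous on the strip, and analytic inside it.

On the line $\operatorname{Re}\zeta=1$, the number $z(\zeta)$ is real and at least $1$. By \eqref{eq:ray} and approximation by Fej\'er means, $\|T_\zeta f\|_q\le\|f\|_p$ there for all simple $f$.

Let $\vartheta\in(0,1)$ satisfy $\sin(\pi\vartheta/2)=\lambda/(\lambda+1)$, so that $T_\vartheta=T$. Stein's interpolation theorem for analytic families \cite{Ste56} gives
\[
\vartheta\big(\tfrac1p,\tfrac1q\big)+(1-\vartheta)\big(\tfrac12,\tfrac12\big)\in\cT_b .
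\]
The inequality $\cos(\pi u/2)\le1-u^2$ on $[0,1]$ shows that
\[
1-\vartheta\le(\lambda+1)^{-1/2}\le\delta_N .
\]
The set $\cT_b$ is convex by the Riesz--Thorin theorem, and it contains $(\frac12,\frac12)$. This proves the left inclusion of Theorem~\ref{thm:finite}. The identity $\cT_b=\bigcap_N\cT_{b,N}$ follows because $\cT_b$ is closed.\qed

\appendix
\section{A cubic moment estimate}

We keep the notation of Section~\ref{S:key}.

\begin{lemma}\label{lem:cubic}
Let $h=\sum_{i\in D\setminus\{0\}}c_ie(i\,\cdot)$ be a real function on $G_1$ with $V=\E h^2\le1$, and let $Z$ be given by \eqref{eq:Z}. Then
\[
\tfrac13\E h^3\le Z+0.13\,V^2 .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:lambda}
\lambda_i\ge2.6\quad(|i|\ge2),\qquad\sum_{|i|\ge2}\lambda_i^{-1}\le1.7 .
\end{equation}
Put $a_i=0.9(\ell(i)-1)$, so that $\lambda_i=\sigma(1-\sigma^{a_i})/\kappa$. Since $\sigma^{-a}\ge1+\kappa a$ for $a\ge0$, we have
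\[
\lambda_i^{-1}\le\sigma^{-1}(a_i^{-1}+\kappa).
\]
Let $\phi=\pi/b$. Then $a_i\ge0.9(4\cos^2\phi-1)\ge2.69$, which gives the first bound. For the second, the following sum telescopes:
\[
\sum_{i=2}^{b-2}\frac1{\ell(i)-1}
=\frac{\sin^2\phi}{\sin2\phi}\sum_{i=2}^{b-2}\big(\cot((i-1)\phi)-\cot((i+1)\phi)\big)
=\frac{3-\tan^2\phi}2 .
\]
By \eqref{eq:kappa}, the sum in \eqref{eq:lambda} is at most $\sigma^{-1}(5/3+0.01)\le1.7$.

Write $h=u+z$, where $u$ contains the frequencies $\pm1$ and $z$ contains the rest. Let $V_1=\E u^2$ and $V_2=\E z^2$, so that $V_1+V_2=V\le1$. We have $\|u\|_\infty\le\sqrt{2V_1}$, and \eqref{eq:lambda} gives
\[
|c_2|^2\le Z/5.2,\qquad V_2\le Z/2.6,\qquad\|z\|_\infty^2\le1.7\,Z .
\]
Since $\E u^3=0$,
\[
\tfrac13\E h^3=\E u^2z+\E uz^2+\tfrac13\E z^3 .
\]
For the first term,
\[
\E u^2z=2\operatorname{Re}(c_1^2\,\overline{c_2})\le V\sqrt{Z/5.2}\le0.38\,Z+0.13\,V^2 .
\]
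For the other two,
\[
\E uz^2+\tfrac13\E z^3\le\Big(\|u\|_\infty+\tfrac13\|z\|_\infty\Big)V_2
\le\big(0.55\sqrt{V_1}+0.27\sqrt{V_2}\big)Z\le0.62\,Z .
\]
Adding the two estimates proves the lemma.
\end{proof}

\end{document}
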